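# The one-weight inequality for Bergman projections induced by radial weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\omega,\nu$ be arbitrary radial weights on the disc or the plane, and let $1<p<\infty$. We prove that the Bergman projection $P_\omega$ is bounded on $L^p_\nu$ if and only if the rank-one projections onto the monomials are uniformly bounded. We also find the sharp power in the corresponding norm estimate. No doubling, smoothness or decay is assumed. This answers a question of Peláez, de la Rosa and Rättyä, and one of Martín-Reyes, Ortega, Peláez and Rättyä. It follows that every radially weighted Bergman or Fock space $A^p_\nu$ is the range of a bounded Bergman projection, and that its dual is an explicit space of the same kind. Finally, for non-radial $\nu$ we prove the Békollé–Bonami theorem for all $\omega\in\widehat{\mathcal D}$. For $p\ne2$ this is the largest class of radial weights for which that theorem can hold.

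## 1. Introduction

Let $\Omega$ be the unit disc $\mathbb D$ or the plane $\mathbb C$, and let $dA=dx\,dy/\pi$. A *radial weight* is a radial measurable function $\omega:\Omega\to[0,\infty)$ such that $d\omega=\omega\,dA$ has finite moments of all orders and is not compactly supported in $\Omega$. We write $\|\cdot\|_{p,\omega}$ for the norm of $L^p_\omega=L^p(d\omega)$, and $A^p_\omega$ for the subspace of analytic functions. The orthogonal projection of $L^2_\omega$ onto $A^2_\omega$ is
$$
P_\omega f(z)=\int_\Omega f(\zeta)K(z\bar\zeta)\,d\omega(\zeta),\qquad K(w)=\sum_{n\ge0}\frac{w^n}{W_n},\qquad W_n=\|z^n\|_{2,\omega}^2 .
$$
The one-weight problem asks when
$$
\|P_\omega f\|_{p,\nu}\le C\|f\|_{p,\nu},\qquad 1<p<\infty. \tag{1.1}
$$
Let $\|P_\omega\|_{p,\nu}$ be the best constant in (1.1) for bounded, compactly supported $f$. Our upper bounds will be proved for all $f\in L^p_\nu$, with the defining integral absolutely convergent.

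The dual weight is $\sigma=\omega^{p'}\nu^{1-p'}$, with $\sigma=0$ where $\omega=0$, and $\sigma=\infty$ where $\nu=0<\omega$. For $g\ge0$, Hölder's inequality and its converse give
$$
\|g\|_{p',\sigma}=\sup\Big\{\int fg\,d\omega:\ f\ge0,\ \|f\|_{p,\nu}\le1\Big\}. \tag{1.2}
$$
The supremum may be restricted to bounded, compactly supported $f$, and to radial $f$ if $g$ and $\nu$ are radial. Define
$$
D_p(\omega,\nu)=\sup_{n\ge0}\frac{\|z^n\|_{p,\nu}\|z^n\|_{p',\sigma}}{\|z^n\|^2_{2,\omega}},
\qquad
B_p(\omega,\nu)=\sup_S\frac{\nu(S)^{1/p}\sigma(S)^{1/p'}}{\omega(S)} .
$$
The $n$th quotient in $D_p$ is the norm on $L^p_\nu$ of the rank-one projection $f\mapsto W_n^{-1}\langle f,z^n\rangle_\omega z^n$.

In $B_p$ we take $\Omega=\mathbb D$, and $S$ runs over the Carleson squares
$$S=\{re^{i\theta}:e^{i\theta}\in\Gamma,\ 1-\ell(S)\le r<1\},$$
where $\Gamma$ is an arc of normalized length $\ell(S)\le1$. For radial $\nu$, the quantity $B_p(\omega,\nu)$ is the constant called $A_p(\omega,\nu)$ in [MOPR].

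On the disc put $\widehat\omega(r)=\int_r^1\omega(s)\,ds$. The class $\widehat{\mathcal D}$ is defined by $\widehat\omega(r)\le C\widehat\omega(\frac{1+r}2)$. The class $\check{\mathcal D}$ is defined by $\widehat\omega(r)\ge C\widehat\omega(1-\frac{1-r}{k})$ for some $C,k>1$. Their intersection is $\mathcal D$.

### Known results

* Forelli and Rudin [FR] treated pairs of standard weights $(1-|z|^2)^\alpha$. For standard $\omega$ and arbitrary $\nu$, Békollé and Bonami [BB] proved that (1.1) is equivalent to $B_p<\infty$. Pott and Reguera [PoR] found the sharp bound.
* Peláez and Rättyä [PR21] proved (1.1) for $\nu=\omega\in\widehat{\mathcal D}$, and characterized it for $\omega\in\widehat{\mathcal D}$, $\nu\in\check{\mathcal D}$.
* Martín-Reyes, Ortega, Peláez and Rättyä [MOPR, Question 1] asked whether $B_p<\infty$ suffices when $\omega\in\widehat{\mathcal D}$ and $\nu$ is radial. They proved this for $\nu(r)=\omega(r)(\int_r^1s\omega(s)\,ds)^\alpha$.
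* Peláez, de la Rosa and Rättyä [PRR] showed that $D_p<\infty$ is necessary for every radial pair. They proved sufficiency under doubling hypotheses, for example $\nu\in\mathcal D$, and left open whether it always suffices.
* For certain smooth, rapidly decreasing $\omega$, (1.1) holds with $\nu=\omega^{p/2}$ [CP, AP].
* In 2026, Li and Wang [LW] solved Dostanić's problem, which is the case $\nu=\omega$. For $p\neq 2$, (1.1) then holds exactly when $\omega\in\widehat{\mathcal D}$.
* Also in 2026, Duan, Hong, Wang and Wang [DHWW] proved the Békollé–Bonami theorem for $\omega\in\mathcal D$, extending [PRW]. They bound the operator with kernel $|K|$. For $\omega\in\widehat{\mathcal D}\setminus\mathcal D$ that operator is unbounded even on $L^p_\omega$ [PR21].

### New results

The main theorem solves the radial problem completely.

**Theorem A.** *Let $1<p<\infty$, and let $\omega,\nu$ be any radial weights on $\mathbb D$ or on $\mathbb C$. Then*
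$$
D_p(\omega,\nu)\le\|P_\omega\|_{p,\nu}\le C_p\,D_p(\omega,\nu)^{\max(p,p')/2},
$$
*where $C_p$ depends only on $p$. The exponent cannot be lowered for any $p$, even for $\omega=1$ on $\mathbb D$.*

The next result gives a projection theorem and a duality theorem for every radial weight.

**Theorem B.** *Let $1<p<\infty$ and let $\nu$ be any radial weight. Put*
$$
U(z)=\sup_{n\ge0}\frac{|z|^n}{\|z^n\|_{p,\nu}},\qquad \mu_q=U^{p-q}\nu,\qquad \omega=\mu_2 .
$$
*For every $1<q<\infty$, $P_\omega$ is a bounded projection of $L^q_{\mu_q}$ onto $A^q_{\mu_q}$, and $(A^q_{\mu_q})^*\simeq A^{q'}_{\mu_{q'}}$ under the pairing $\langle\cdot,\cdot\rangle_\omega$. All constants depend only on $p$ and $q$.*

The choice $q=p$ shows that every $A^p_\nu$ is the range of a bounded Bergman projection, and that
$$(A^p_\nu)^*\simeq A^{p'}_{U^{p-p'}\nu}.$$
The choice $p=2$ shows that every radial Bergman projection $P_\omega$ is bounded on the whole scale $L^q(U^{2-q}d\omega)$, with bounds independent of $\omega$.

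The third theorem allows $\nu$ to be non-radial.

**Theorem C.** *Let $1<p<\infty$ and $\omega\in\widehat{\mathcal D}$. Let $\nu\ge0$ be any integrable function on $\mathbb D$ with $\nu(\mathbb D)>0$. Then (1.1) holds if and only if $B_p(\omega,\nu)<\infty$, and*
$$
\|P_\omega\|_{p,\nu}\le C_{\omega,p}\,B_p(\omega,\nu)^{\max(p,p')}.
$$

The exponent is the one in [PoR]. Radial $\nu$ gives an affirmative answer to [MOPR, Question 1]. Since $B_p(\omega,\omega)=1$, the theorem of Li and Wang shows that for $p\ne2$ the equivalence fails for every radial $\omega\notin\widehat{\mathcal D}$.

### Method

The proof of Theorem A uses no kernel estimates. We cut the frequencies into maximal blocks on which $\log\|z^n\|_{p,\nu}$ is nearly affine, and do the same for $\log\|z^n\|_{p',\sigma}$. Block decompositions of radial Bergman spaces are a known tool; see [Lu, BLT], and [MOPR], where one partition serves both weights. The new point is Lemma 3: the moment condition alone forces the two partitions to be compatible.

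Theorem C is proved independently, by adapting Lerner's sparse domination [Le] to Carleson squares.

In Sections 2–4, implicit constants depend only on the Lebesgue exponents.

## 2. Multipliers and blocks

In Sections 2–4, "interval" means a finite interval of integers. Write $\|\cdot\|_p$ for the norm of $L^p(\mathbb T)$. For a sequence $m$, put $T_mh=\sum m_n\hat h(n)e^{in\theta}$ and $\Delta_I=T_{1_I}$. We use three classical theorems.

* **M. Riesz** [Z]. $\|\Delta_Ih\|_p\lesssim\|h\|_p$, uniformly over intervals $I$.
* **Marcinkiewicz** [Z]. If $|m|\le1$ and $m$ has variation at most $3$ on each block $\pm[2^s,2^{s+1})$, then $\|T_mh\|_p\lesssim\|h\|_p$.
* **Rubio de Francia** [RdF], in periodic form. For $p\ge2$ and disjoint intervals $I$, $\|(\sum_I|\Delta_Ih|^2)^{1/2}\|_p\lesssim\|h\|_p$. In particular,
$$
\sum_I\|\Delta_Ih\|_p^p\lesssim\|h\|_p^p\qquad(p\ge2). \tag{2.1}
$$

The norm $\|m\|_{BV(I)}=\sup_I|m|+\operatorname{var}_Im$ is submultiplicative. Summation by parts and Riesz's theorem give
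$$
\|T_m\Delta_Ih\|_p\lesssim\|m\|_{BV(I)}\|\Delta_Ih\|_p. \tag{2.2}
$$
A positive sequence that is log-convex or log-concave on $I$ has at most two monotone pieces. For such a sequence, $\|m\|_{BV(I)}\le3\sup_Im$.

Fix $N\ge 0$. No constant will depend on $N$. Let $\mathcal P_N$ be the space of trigonometric polynomials with spectrum in $[0,N]$. For a partition $\mathcal I$ of $[0,N]$ into intervals, put
$$
\|h\|_{p,\mathcal I}=\Big(\sum_{I\in\mathcal I}\|\Delta_Ih\|_p^p\Big)^{1/p}.
$$
For $h\in\mathcal P_N$,
$$
\|h\|_{p,\mathcal I}\asymp\sup\{|\langle h,g\rangle_{\mathbb T}|:\ g\in\mathcal P_N,\ \|g\|_{p',\mathcal I}\le1\}. \tag{2.3}
$$
One direction is Hölder's inequality. For the other, test with $g=\sum_I\Delta_Ig_I$, where $(g_I)\in\ell^{p'}(L^{p'})$, and use Riesz's theorem.

### The blocks of a weight

Let $\nu$ be a radial weight. By Cauchy–Schwarz, $a_n=\log\|z^n\|_{p,\nu}$ is a convex sequence. For an interval $I$, let $a^I$ be the affine function that agrees with $a$ at the endpoints of $I$; take it constant if $I$ is a point. Call $I$ *flat* if
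$$
a^I-1\le a\le a^I\quad\text{on }I. \tag{2.4}
$$
The second inequality always holds, by convexity.

Partition $[0,N]$ greedily into $I_0,\dots,I_M$, where $I_k$ is the longest flat subinterval of $[0,N]$ starting at the first point $n_k$ not yet covered. These are the *blocks of $(\nu,p)$*.

If $a_n-\tau n$ has oscillation at most $1$ on an interval, for some real $\tau$, then that interval is flat. Since $[n_k,n_{k+1}]$ is not flat,
$$
\operatorname*{osc}_{n_k\le n\le n_{k+1}}(a_n-\tau n)>1\qquad(\tau\in\mathbb R,\ k<M). \tag{2.5}
$$
Put $u_n(z)=|z|^ne^{-a_n}$, so that $\|u_n\|_{p,\nu}=1$. Put $U_I=\max_{n\in I}u_n$.

**Lemma 1.** *Each block $I$ satisfies $\int U_I^p\,d\nu\le2e^p$. Moreover, $\Omega\setminus\{0\}$ has a measurable partition $E_0,\dots,E_M$ such that, on $E_l$,*
$$
\max_{n\le N}u_n=U_{I_l},\qquad U_{I_k}\le e^{1-|k-l|}U_{I_l}\quad\text{for all }k.
$$

*Proof.* By (2.4), $\log u_n\le n\log|z|-a^I(n)+1$ on $I$. The right side is affine in $n$, so $U_I\le e\max(u_{\min I},u_{\max I})$. This gives the first claim.

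Let $E_l$ be the set of $z$ for which the first maximum point of the concave sequence $\psi(n)=n\log|z|-a_n$, $0\le n\le N$, lies in $I_l$. The sequence $\psi$ is monotone on each side of that point. By (2.5), it changes by more than $1$ across $[n_j,n_{j+1}]$ for every $j$ strictly between $k$ and $l$. Hence $\max_{I_k}\psi\le\max\psi-(|k-l|-1)$. ∎

For $h\in\mathcal P_N$ define
$$\mathcal E_\nu h(z)=\sum_n\hat h(n)e^{-a_n}z^n.$$

**Lemma 2.** *Let $\mathcal I$ be the set of blocks of $(\nu,p)$. For $c_I\ge0$ and $h\in\mathcal P_N$,*
$$
\Big\|\sum_{I\in\mathcal I}c_IU_I\Big\|_{p,\nu}\lesssim\|c\|_{\ell^p},
\qquad
\|\mathcal E_\nu h\|_{p,\nu}\lesssim\|h\|_{p,\mathcal I}.
$$

*Proof.* Integrate over each $E_l$. Lemma 1 and Young's convolution inequality give
$$
\Big\|\sum_kc_{I_k}U_{I_k}\Big\|_{p,\nu}^p\le2e^p\sum_l\Big(\sum_kc_{I_k}e^{1-|k-l|}\Big)^p\lesssim\|c\|_{\ell^p}^p .
$$
For fixed $r>0$, the sequence $u_n(r)$ is log-concave. By (2.2),
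$$
\|\mathcal E_\nu h(r\,\cdot)\|_p\lesssim\sum_IU_I(r)\|\Delta_Ih\|_p .
$$
Integrate in polar coordinates and apply the first estimate. ∎

## 3. Proof of Theorem A

If $f=\varphi(r)e^{in\theta}$, then $P_\omega f=z^nW_n^{-1}\int\varphi\,|\zeta|^n\,d\omega$. Taking the supremum over $\varphi$ by (1.2) gives $D_p\le\|P_\omega\|_{p,\nu}$, as in [PRR].

Now suppose $D=D_p(\omega,\nu)<\infty$. Then $\sigma$ is a radial weight. Keep the notation $a_n,u_n,U_I,\mathcal I,\mathcal E_\nu$ for $(\nu,p)$. Write $b_n,v_n,V_J,\mathcal J,\mathcal E_\sigma$ for the corresponding objects for $(\sigma,p')$. Put
$$
d_n=e^{a_n+b_n}/W_n\le D .
$$

### 3.1. Compatibility of the two partitions

Fix $I=[i,j]\in\mathcal I$. Call the nonempty sets $I\cap J$, $J\in\mathcal J$, the *pieces* of $I$.

Let $I^-=\{n\in I:n-i\le j-n\}$, $I^+=I\setminus I^-$, and $\delta(n)=\min(n-i,j-n)$. The *Whitney intervals* of $I$ are the nonempty sets
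$$
Q=\{n\in I^\pm:\ 2^s\le\delta(n)+1<2^{s+1}\},\qquad s=0,1,\dots
$$
They partition $I$. If $n,m\in Q$, then $|n-m|\le2^s-1\le\delta(n)$, and therefore
$$
2n-m\in I. \tag{3.1}
$$
Let $L_Q$ be the number of pieces whose left endpoint lies in $Q$. Let $\mathcal Q$ be the family of Whitney intervals with $L_Q\ge1$.

**Lemma 3.** $\displaystyle\sum_{Q\in\mathcal Q}e^{pL_Q/2}\lesssim D^p$.

*Proof.* Put $\gamma_J=\int U_IV_J\,d\omega$. For $c_J\ge0$, Hölder's inequality and Lemmas 1 and 2 give
$$
\sum_Jc_J\gamma_J\le\|U_I\|_{p,\nu}\Big\|\sum_Jc_JV_J\Big\|_{p',\sigma}\lesssim\|c\|_{\ell^{p'}}.
$$
Hence
$$
\sum_J\gamma_J^p\lesssim1. \tag{3.2}
$$

Let $\tau$ be the slope of $a^I$, and put $\beta_n=b_n-\tau n$. Fix $Q\in\mathcal Q$. Let $n$ and $m$ be points of $Q$ at which $\beta$ is largest and smallest, respectively.

The interval $Q$ contains at least $L_Q-1$ consecutive left endpoints of blocks of $\mathcal J$. By (2.5) applied to $b$, we get $\operatorname{var}_Q\beta\ge L_Q-2$. Since $\beta$ is convex, its variation is at most twice its oscillation. Thus
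$$
\beta_n-\beta_m\ge L_Q/2-1. \tag{3.3}
$$

Let $J(Q)$ be the block of $\mathcal J$ that contains $m$. Writing $|z|^{2n}=|z|^{2n-m}|z|^m$ and using (3.1), we obtain
$$
\frac{e^{a_n+b_n}}{D}\le W_n=e^{a_{2n-m}+b_m}\int u_{2n-m}v_m\,d\omega\le e^{a_{2n-m}+b_m}\gamma_{J(Q)} .
$$
By flatness, $a_{2n-m}-a_n\le\tau(n-m)+1$. So $e^{\beta_n-\beta_m}\le eD\gamma_{J(Q)}$, and (3.3) gives
$$
e^{L_Q/2}\le e^2D\,\gamma_{J(Q)}. \tag{3.4}
$$

If $Q\in\mathcal Q$ meets a block $J$, then $Q$ contains an endpoint of $I\cap J$. Otherwise $Q$ would lie strictly inside that piece, and $L_Q$ would be $0$. So each $J$ equals $J(Q)$ for at most two $Q\in\mathcal Q$. Raise (3.4) to the power $p$, sum over $Q$, and use (3.2). ∎

**Lemma 4.** *Let $p\ge2$, and let $h$ have spectrum in $I\in\mathcal I$. Then*
$$
\|h\|_p\lesssim D^{p/2-1}\Big(\sum_{J\in\mathcal J}\|\Delta_{I\cap J}h\|_p^p\Big)^{1/p}.
$$

*Proof.* For $p=2$ this is Parseval's identity, so let $p>2$. For $Q\in\mathcal Q$, let $G_Q$ be the union of the pieces whose left endpoint lies in $Q$. The sets $G_Q$ are intervals that partition $I$, and $\min G_Q\in Q$.

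For any signs $\varepsilon_Q$, the sequence $\varepsilon=\sum\varepsilon_Q1_{G_Q}$ therefore has at most one jump inside each Whitney interval. The Marcinkiewicz theorem applies to $\varepsilon1_{I^-}$ in the variable $n-i+1$, and to $\varepsilon1_{I^+}$ in the variable $j-n+1$. Translations and reflections preserve multiplier norms, so $T_\varepsilon$ is bounded on $L^p(\mathbb T)$ uniformly in the signs.

Since $h=T_\varepsilon T_\varepsilon h$, we have $\|h\|_p\lesssim\|T_\varepsilon h\|_p$. Average the $p$th power over the signs. Khintchine's and Minkowski's inequalities give
$$
\|h\|_p\lesssim\Big\|\Big(\sum_Q|\Delta_{G_Q}h|^2\Big)^{1/2}\Big\|_p\le\Big(\sum_Q\|\Delta_{G_Q}h\|_p^2\Big)^{1/2}.
$$
Let $x_Q^p=\sum_H\|\Delta_Hh\|_p^p$, summed over the $L_Q$ pieces $H\subset G_Q$. Then $\|\Delta_{G_Q}h\|_p\le L_Qx_Q$. Define $t$ by $1/t=1/2-1/p$. Since $L^t\lesssim e^{pL/2}$, Hölder's inequality and Lemma 3 yield
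$$
\|h\|_p\lesssim\Big(\sum_QL_Q^t\Big)^{1/t}\|x\|_{\ell^p}\lesssim D^{p/t}\|x\|_{\ell^p}.
$$
Finally, $p/t=p/2-1$. ∎

### 3.2. The multiplier $d$

**Lemma 5.** *For $1<p<\infty$ and $h\in\mathcal P_N$,*
$$\|T_dh\|_{p,\mathcal I}\lesssim D^{\max(p,p')/2}\|h\|_{p,\mathcal J}.$$

*Proof.* On $I\cap J$ write
$$
d=e^{a-a^I}\cdot e^{b-b^J}\cdot\frac{e^{a^I+b^J}}{W}.
$$
The first two factors are log-convex and at most $1$. The third is log-concave, because $W_n$ is log-convex, and it is at most $e^2D$ by flatness. Hence $\|d\|_{BV(I\cap J)}\le27e^2D$.

Let $p\ge2$. Applying Lemma 4, (2.2) and (2.1) in turn,
$$
\begin{aligned}
\|T_dh\|_{p,\mathcal I}
&\lesssim D^{p/2-1}\Big(\sum_{I,J}\|T_d\Delta_{I\cap J}h\|_p^p\Big)^{1/p}\\
&\lesssim D^{p/2}\Big(\sum_{J}\sum_I\|\Delta_I\Delta_Jh\|_p^p\Big)^{1/p}
\lesssim D^{p/2}\|h\|_{p,\mathcal J}.
\end{aligned}
$$

So far we have used only two relations between the three weights: $d_n\le D$, and $\int|fg|\,d\omega\le\|f\|_{p,\nu}\|g\|_{p',\sigma}$. Both are symmetric in $(\nu,p)$ and $(\sigma,p')$. For $p<2$ the same argument therefore gives
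$$\|T_dg\|_{p',\mathcal J}\lesssim D^{p'/2}\|g\|_{p',\mathcal I},$$
and the lemma follows from (2.3). ∎

### 3.3. The upper bound

Let $f\in L^p_\nu$. By Hölder's inequality,
$$
\sum_n\frac{|z|^n}{W_n}\int|f(\zeta)||\zeta|^n\,d\omega(\zeta)\le D\|f\|_{p,\nu}\sum_n|z|^ne^{-a_n}.
$$
The last series converges for $z\in\Omega$, because $\nu$ is not compactly supported in $\Omega$. So the integral defining $P_\omega f$ converges absolutely, and $P_\omega f$ is the pointwise limit of
$$P^Nf=\sum_{n\le N}W_n^{-1}\langle f,z^n\rangle_\omega z^n.$$

Put $F=\sum_{n\le N}e^{-b_n}\langle f,z^n\rangle_\omega e^{in\theta}$. Then $P^Nf=\mathcal E_\nu T_dF$. For $g\in\mathcal P_N$, Lemma 2 for $(\sigma,p')$ gives
$$
|\langle F,g\rangle_{\mathbb T}|=|\langle f,\mathcal E_\sigma g\rangle_\omega|\lesssim\|f\|_{p,\nu}\|g\|_{p',\mathcal J}.
$$
By (2.3), $\|F\|_{p,\mathcal J}\lesssim\|f\|_{p,\nu}$. Lemmas 2 and 5 now give
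$$
\|P^Nf\|_{p,\nu}\lesssim\|T_dF\|_{p,\mathcal I}\lesssim D^{\max(p,p')/2}\|f\|_{p,\nu}.
$$
Let $N\to\infty$ and apply Fatou's lemma.

### 3.4. Sharpness

Let $p\ge2$, let $\omega=1$ on $\mathbb D$, and let $\nu=(1-|z|^2)^{1/M-1}$ for a large integer $M$. Evaluating the Beta integrals gives, uniformly in $n$ and $M$,
$$
\|z^n\|_{p,\nu}\asymp M^{1/p}(n+1)^{-\frac1{pM}},\qquad
\|z^n\|_{p',\sigma}\asymp(n+1)^{-1+\frac1{pM}},\qquad W_n=\frac1{n+1}.
$$
So $D_p\asymp M^{1/p}$. Take
$$
f(re^{i\theta})=\sum_{k=1}^M1_{\{2^{-k-1}<1-r^2\le2^{-k}\}}\,e^{i2^k\theta}.
$$
Then $\|f\|_{p,\nu}^p\le M$, and $P_\omega f=\sum_{k=1}^Mc_kz^{2^k}$ with $c_k\asymp1$.

The annulus $1-r^2<2^{-M}$ has $\nu$-measure $M/2$. On each circle in it, the $L^2$ mean of $P_\omega f$ is $\gtrsim M^{1/2}$, and hence so is the $L^p$ mean. Thus
$$\|P_\omega\|_{p,\nu}\gtrsim M^{1/2}\asymp D_p^{p/2}.$$
For these weights, $\|P_\omega\|_{p',\sigma}=\|P_\omega\|_{p,\nu}$ and $D_{p'}(\omega,\sigma)=D_p(\omega,\nu)$. This settles the exponents below $2$ and completes the proof of Theorem A. ∎

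## 4. Proof of Theorem B

The function $U=\sup_nu_n$ is positive and finite on $\Omega$. Fix $n$ and put
$$
\Phi(q)=\int(u_n/U)^qU^p\,d\nu=e^{-qa_n}\|z^n\|_{q,\mu_q}^q,\qquad q\ge1.
$$
We claim that $\Phi(q)\asymp1$.

Take $N\ge n$, let $U^{(N)}=\max_{m\le N}u_m$, and let $I_k$ be the block containing $n$. By Lemma 1,
$$
\int\big(u_n/U^{(N)}\big)^q\big(U^{(N)}\big)^p\,d\nu\le2e^p\sum_le^{q(1-|k-l|)}\lesssim1 .
$$
Fatou's lemma gives $\Phi(q)\lesssim1$.

The function $\Phi$ is nonincreasing and $\Phi(p)=1$, so $\Phi(q)\ge1$ for $q\le p$. For $q>p$, write $p=(1-\vartheta)+\vartheta q$. Hölder's inequality gives $1=\Phi(p)\le\Phi(1)^{1-\vartheta}\Phi(q)^\vartheta$, so $\Phi(q)\gtrsim1$. This proves the claim.

Thus each $\mu_q$ is a radial weight, and $\|z^n\|_{q,\mu_q}\asymp e^{a_n}$. Since $\omega=\mu_q^{1/q}\mu_{q'}^{1/q'}$, the dual weight of $\mu_q$ is $\mu_{q'}$. Therefore $D_q(\omega,\mu_q)\lesssim1$, and Theorem A shows that $P_\omega$ is bounded on $L^q_{\mu_q}$. Integration in polar coordinates shows that it fixes each function in $A^q_{\mu_q}$.

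All the weights $\mu_q$ have the same zero set, so $(L^q_{\mu_q})^*=L^{q'}_{\mu_{q'}}$ under $\langle\cdot,\cdot\rangle_\omega$. The identity $\langle P_\omega f,g\rangle_\omega=\langle f,P_\omega g\rangle_\omega$ extends to these spaces by density.

By Hahn–Banach, a functional on $A^q_{\mu_q}$ is represented by some $g\in L^{q'}_{\mu_{q'}}$ of the same norm. It is therefore also represented by $P_\omega g\in A^{q'}_{\mu_{q'}}$. Testing on monomials shows that the analytic representative is unique. Hölder's inequality gives the reverse norm estimate. ∎

## 5. Proof of Theorem C

Now $\omega\in\widehat{\mathcal D}$ and $P=P_\omega$, and constants may depend on $\omega$. We use the following notation.

* $\langle f\rangle_S=\omega(S)^{-1}\int_S|f|\,d\omega$, and $Mf(z)=\sup_{S\ni z}\langle f\rangle_S$.
* $cS$ is the square over the concentric arc of length $\min(c\,\ell(S),1)$.
* *Dyadic squares* are the squares over half-open dyadic arcs, including $\mathbb D$. Any two are nested or disjoint.
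* $\lambda(t)=t\,\omega(\{|z|\ge1-t\})$ for $t>0$.

Then $\omega(S)=\lambda(\ell(S))$, the function $\lambda(t)/t$ is nondecreasing, and $\lambda(2t)\lesssim\lambda(t)$. In particular $\omega(3S)\lesssim\omega(S)$. The Vitali covering argument, applied to the arcs, shows that $M$ is of weak type $(1,1)$ with respect to $\omega$.

We use two known properties of $\widehat{\mathcal D}$. The first is the moment estimate [Pe, Lemma 2.1]:
$$W(x):=\int|z|^{2x}\,d\omega\asymp x\lambda(1/x),\qquad x>0.$$
The second is the Carleson embedding theorem [PR15]: for positive measures $\mu$ and analytic $\varphi$,
$$\int|\varphi|^2\,d\mu\lesssim\sup_S\frac{\mu(S)}{\omega(S)}\,\|\varphi\|_{2,\omega}^2.$$

### 5.1. Kernel bounds and weak type

The upper bounds in the next lemma are due to Pennanen, Rättyä, Wang and Wu (see [LW]). The weak-type estimate is due to Li and Wang [LW]. We include short proofs.

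**Lemma 6.** *For $w\in\mathbb D$, $j\in\{0,1\}$ and $0<t\le1/2$,*
$$
|K^{(j)}(w)|\lesssim\frac1{|1-w|^j\lambda(|1-w|)},\qquad K(1-t)\gtrsim\frac1{\lambda(t)}. \tag{5.1}
$$
*For every square $T$, all $z,z'\in T$ and all $g\in L^1_\omega$,*
$$
|P(g1_{\mathbb D\setminus3T})(z)-P(g1_{\mathbb D\setminus3T})(z')|\lesssim\inf_TMg. \tag{5.2}
$$
*Moreover, $P:L^1_\omega\to L^{1,\infty}_\omega$ is bounded.*

*Proof.* Since $r^x|\log r|^k\lesssim_k x^{-k}$, we have
$$|W^{(k)}(x)|\lesssim_kx^{-k}W(x/2)\lesssim x^{-k}W(x).$$
Hence $m=1/W$ satisfies $|m^{(k)}(x)|\lesssim_kx^{-k}m(x)$.

Choose a smooth $\chi$ supported in $[1/2,2]$ with $\sum_X\chi(x/X)=1$ for $x\ge1$, where $X$ runs over $1,2,4,\dots$. Multiplying a polynomial by $(1-w)^k$ takes $k$th differences of its coefficients. Using also $Xm(X)\asymp1/\lambda(1/X)$, we get
$$
\Big|\sum_n\chi(n/X)n^jm(n)w^n\Big|\lesssim_k\frac{X^j}{\lambda(1/X)}\min\{1,(X|1-w|)^{-k}\}.
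$$
Sum over $X$. The terms with $X|1-w|\le1$ are dominated by a geometric series, because $\lambda(t)/t$ is nondecreasing. So are the remaining terms when $k$ is large, because $\lambda$ is doubling.

This bounds $K(w)-K(0)$ and $wK'(w)$. The upper estimates in (5.1) follow, since they are trivial for $|w|\le1/2$. For the lower estimate, keep only the terms with $1/t\le n\le2/t$ in the series for $K(1-t)$.

If $z\in T$ and $\zeta\notin3^kT$ with $k\ge1$, then $|1-z\bar\zeta|\gtrsim3^k\ell(T)$. Any two points of $T$ are joined in $T$ by a path of length $\lesssim\ell(T)$. By (5.1), the left side of (5.2) is $\lesssim\sum_{k\ge1}3^{-k}\langle g\rangle_{3^{k+1}T}$. This proves (5.2).

For the weak type, it suffices to consider $f\ge0$ and levels $\alpha>\langle f\rangle_{\mathbb D}$. Let $T_j$ be the maximal dyadic squares with $\langle f\rangle_{T_j}>\alpha$. Put
$$f_j=(f-\langle f\rangle_{T_j})1_{T_j},\qquad g=f-\sum_jf_j.$$
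Then $\omega(\bigcup3T_j)\lesssim\|f\|_{1,\omega}/\alpha$. Each $f_j$ has mean zero, so (5.2) and duality with $L^\infty$ give
$$\int_{\mathbb D\setminus3T_j}|Pf_j|\,d\omega\lesssim\|f_j\|_{1,\omega}.$$

Also $\langle g\rangle_T\lesssim\alpha$ for all dyadic squares, and hence for all squares. By Cauchy–Schwarz and the Carleson embedding for $g\,d\omega$,
$$|\langle g,\varphi\rangle_\omega|^2\lesssim\alpha\|f\|_{1,\omega}\|\varphi\|_{2,\omega}^2$$
for analytic polynomials $\varphi$. Thus $\|Pg\|_{2,\omega}^2\lesssim\alpha\|f\|_{1,\omega}$. Chebyshev's inequality completes the proof. ∎

### 5.2. Sparse domination

**Lemma 7.** *For each $f\in L^1_\omega$ there are a family $\mathcal S$ of dyadic squares and disjoint sets $E_S\subset S$, with $\omega(E_S)\ge\omega(S)/2$, such that*
$$
|Pf|\lesssim\sum_{S\in\mathcal S}\langle f\rangle_{3S}1_S .
$$

*Proof.* Fix a dyadic square $S$. Put $g=f1_{3S}$ and $\alpha=\langle f\rangle_{3S}$. We find disjoint dyadic squares $T_j\subsetneq S$ with $\sum\omega(T_j)\le\omega(S)/2$ and
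$$
|Pg|1_S\le C\alpha1_S+\sum_j|P(f1_{3T_j})|1_{T_j}. \tag{5.3}
$$

We may assume $\alpha>0$. By the weak-type bounds, for a large constant $C_1$ the set
$$E=\{Mg>C_1\alpha\}\cup\{|Pg|>C_1\alpha\}$$
satisfies $\omega(E)\le\omega(S)/4$. Call a dyadic square $T\subset S$ *good* if $\omega(T\cap E)\le\omega(T)/2$. The square $S$ is good. Let $T_j$ be the maximal dyadic subsquares of $S$ that are not good. Then $\sum\omega(T_j)\le2\omega(E)\le\omega(S)/2$.

Let $T$ be good. Then $\langle g\rangle_{3T}\le\inf_TMg\le C_1\alpha$. By the weak type of $P$, we have $|P(g1_{3T})|\lesssim\alpha$ outside a set of measure at most $\omega(T)/4$. So at some point of $T\setminus E$, both $|Pg|$ and $|P(g1_{3T})|$ are $\lesssim\alpha$. With (5.2), this gives
$$
\langle g\rangle_{3T}+\sup_T|P(g1_{\mathbb D\setminus3T})|\lesssim\alpha\qquad\text{for good }T. \tag{5.4}
$$

Suppose $z\in S\setminus\bigcup T_j$. The smallest dyadic square $T$ containing $z$ is good, and $1-|z|\ge\ell(T)/2$. By (5.1), $|P(g1_{3T})(z)|\lesssim\langle g\rangle_{3T}$. So (5.4) gives $|Pg(z)|\lesssim\alpha$.

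Suppose instead that $z\in T_j$. The parent $T$ of $T_j$ is good, and (5.1) gives $|P(g1_{3T\setminus3T_j})(z)|\lesssim\langle g\rangle_{3T}$. So (5.4) gives $|Pg(z)-P(g1_{3T_j})(z)|\lesssim\alpha$. Since $3T_j\subset3S$, this proves (5.3).

Iterate (5.3), starting from $S=\mathbb D$, and put $E_S=S\setminus\bigcup T_j$. Each point lies in only finitely many dyadic squares, so at each point the iteration terminates. ∎

### 5.3. Sufficiency

Let $B=B_p(\omega,\nu)<\infty$. Then $\sigma(\mathbb D)<\infty$, so $L^p_\nu\subset L^1_\omega$. We follow Moen's argument [Mo].

Let $f\in L^p_\nu$ and $0\le g\in L^{p'}_\nu$. Write $|f|\omega=\varphi\sigma$, so that $\|\varphi\|_{p,\sigma}\le\|f\|_{p,\nu}$.

Every arc lies in an arc of comparable length from either the dyadic grid or its rotation by one third of the circle [Me]. For $S\in\mathcal S$, choose such a square $T=T(S)\supset3S$. Then $E_S\subset T$ and $\omega(T)\lesssim\omega(E_S)$. By Lemma 7,
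$$
\int|Pf|g\,d\nu\lesssim\sum_{S\in\mathcal S}\frac{\sigma(T)\nu(T)}{\omega(T)}
\Big(\frac1{\sigma(T)}\int_T\varphi\,d\sigma\Big)\Big(\frac1{\nu(T)}\int_Tg\,d\nu\Big). \tag{5.5}
$$

Put $x=\nu(T)/\nu(E_S)\ge1$, $y=\sigma(T)/\sigma(E_S)\ge1$ and $\kappa=\max(p,p')$. Since $\omega(E_S)\le\nu(E_S)^{1/p}\sigma(E_S)^{1/p'}$, we have $x^{1/p}y^{1/p'}\lesssim B$. Also $x^{1/p'}y^{1/p}\le(x^{1/p}y^{1/p'})^{\kappa-1}$. Hence
$$
\frac{\sigma(T)\nu(T)}{\omega(T)}\le B\,\sigma(T)^{1/p}\nu(T)^{1/p'}\lesssim B^\kappa\sigma(E_S)^{1/p}\nu(E_S)^{1/p'}.
$$

Let $M_\sigma$ and $M_\nu$ be the maximal operators over the squares of the two grids, with averages taken with respect to $\sigma$ and $\nu$. By the dyadic maximal theorem, they are bounded on $L^p_\sigma$ and $L^{p'}_\nu$ respectively, with constants depending only on $p$. The sets $E_S$ are disjoint, so Hölder's inequality bounds (5.5) by a constant times
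$$
B^\kappa\|M_\sigma\varphi\|_{p,\sigma}\|M_\nu g\|_{p',\nu}\lesssim B^\kappa\|f\|_{p,\nu}\|g\|_{p',\nu}.
$$
This is the required estimate.

### 5.4. Necessity

Assume (1.1). Constants may now depend on $\nu$ as well. The kernel may have zeros, so we must locate regions where it is large and nearly constant.

*Step 1: $\sigma(\mathbb D)<\infty$.* Let $\zeta_0\in\overline{\mathbb D}$. The analytic function $z\mapsto K(z\bar\zeta_0)$ is nonzero at $0$, so it has at most countably many zeros. Choose $z_0\in\mathbb D$ in the support of $d\nu$ with $K(z_0\bar\zeta_0)\ne0$.

For $z$ near $z_0$ and $\zeta$ in a neighbourhood $O$ of $\zeta_0$, we have $|K(z\bar\zeta)-K(z_0\bar\zeta_0)|\le|K(z_0\bar\zeta_0)|/2$. So (1.1) gives $\int f\,d\omega\le C_O\|f\|_{p,\nu}$ for test functions $f\ge0$ supported in $O$. By (1.2), $\sigma(O\cap\mathbb D)<\infty$. Compactness of $\overline{\mathbb D}$ proves the claim.

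*Step 2: a lower bound at every small scale.* By (5.1), $K$ extends continuously to $\overline{\mathbb D}\setminus\{1\}$. We claim that there are $c,h_0>0$ such that
$$
\max_{h\le\theta\le2h}|K(e^{i\theta})|\ge c/\lambda(h),\qquad0<h<h_0. \tag{5.6}
$$
Otherwise there are $h_k\to0$ such that $F_k(\xi)=\lambda(h_k)K(e^{-h_k\xi})$ tends to $0$ on the segment $-i[1,2]$.

By (5.1), $F_k$ and $F_k'$ are uniformly bounded, for large $k$, on each half-annulus $\{\operatorname{Re}\xi>0,\ 1/R<|\xi|<R\}$. So a subsequence converges locally uniformly on $\{\operatorname{Re}\xi\ge0\}\setminus\{0\}$. The limit is continuous there, is analytic in the open half-plane, and vanishes on a boundary segment. It is therefore identically zero. This contradicts $F_k(1)\gtrsim1$, which follows from (5.1).

*Step 3: testing.* Let $\ell(S)=\epsilon h$ with $h<h_0$, where $\epsilon$ is a small fixed constant. Choose $\theta$ attaining the maximum in (5.6), and put $S'=e^{i\theta}S$.

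For $z\in S'$ and $\zeta\in S$ we have $|z\bar\zeta-e^{i\theta}|\lesssim\epsilon h$. If $\epsilon$ is small enough, (5.1) gives
$$|K(z\bar\zeta)-K(e^{i\theta})|\le|K(e^{i\theta})|/2.$$
Thus $|Pf|\gtrsim\langle f\rangle_S$ on $S'$ whenever $f\ge0$ is supported in $S$. Since $K(\bar w)=\overline{K(w)}$, the same holds with $S$ and $S'$ interchanged. By (1.1) and (1.2),
$$
\nu(S')^{1/p}\sigma(S)^{1/p'}\lesssim\omega(S),\qquad\nu(S)^{1/p}\sigma(S')^{1/p'}\lesssim\omega(S).
$$
Multiply these inequalities and use $\omega(S)=\omega(S')\le\nu(S')^{1/p}\sigma(S')^{1/p'}$. We obtain
$$\nu(S)^{1/p}\sigma(S)^{1/p'}\lesssim\omega(S)$$
whenever $\ell(S)<\epsilon h_0$. For larger squares this inequality follows from Step 1 and $\nu(\mathbb D)<\infty$. ∎
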